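\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=29mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IN}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\tr}{tr}

\title[Counting $\mathrm C^*$-norms with $k$-positive maps]
{Counting $\mathrm C^*$-norms on $B(H)\otimes B(H)$ with $k$-positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa and Pisier proved that if the algebraic tensor product of two von Neumann
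algebras has more than one $\mathrm C^*$-norm, then it has at least $2^{\aleph_0}$.
We give a short, self-contained proof. The norms are defined by one explicit formula
and are distinguished by sums of nine elementary tensors. The proof does not use the
Junge--Pisier theorems, expanders, random matrices, operator space duality or free
products of $\mathrm C^*$-algebras. It yields $2^{2^{\aleph_0}}$ norms, which is the
exact number for $B(\ell_2)\otimes B(\ell_2)$, and it shows that there are exactly
$2^{2^{\aleph_0}}$ injective tensor product functors.
\end{abstract}

\maketitle

\section{Introduction}

We write $\otimes$ for the algebraic tensor product, $\cont=2^{\aleph_0}$ and
$\IB=\prod_{n\ge1}M_n$. We abbreviate ``contractive (unital) completely positive''
to ccp (ucp). A \emph{tensor product functor} in Kirchberg's sense \cite{Ki} assigns
a $\mathrm C^*$-norm on $A\otimes B$ to each pair of $\mathrm C^*$-algebras, so that
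tensor products of $*$-homomorphisms are contractive. It is \emph{injective} if tensor
products of embeddings are isometric, and \emph{symmetric} if the flip is isometric.
A $\mathrm C^*$-norm on $B(\ell_2)\otimes B(\ell_2)$ is \emph{admissible} if it is flip
invariant and $\varphi\otimes\id$ extends to a completely positive map on the
completion for every ucp map $\varphi$ on $B(\ell_2)$.

\subsection*{Known results}
Wassermann \cite{Wa} proved that $B(\ell_2)$ is not nuclear. Junge and Pisier
\cite{JP} proved that the minimal and maximal norms differ on $M\otimes N$ for all
non-nuclear von Neumann algebras $M,N$. Pisier \cite{P1} gave a shorter derivation
from an expander estimate; see also \cite[Chapters 18--20]{P2}. For such $M,N$, Ozawa
and Pisier \cite{OP} proved the following, and I know of no later improvement.
\begin{enumerate}
\item[(i)] There are at least $\cont$ $\mathrm C^*$-norms on $M\otimes N$.
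\item[(ii)] There are at least $\cont$ admissible norms, and at least $\cont$ injective
tensor product functors.
\item[(iii)] There are at least $2^\cont$ $\mathrm C^*$-norms on $\IB\otimes M$.
\end{enumerate}
Their proof of the main result (i) combines quotient norms from full free products,
operator space duality and a counting argument. It rests on the theorem of \cite{JP}
that the metric space $\OS_d$ of $d$-dimensional operator spaces contains a uniformly
separated family of size $\cont$ when $d\ge3$. A second construction, on a non-separable
Hilbert space, gives (ii). A third, based on the expander estimate, gives (iii). It uses
the centre of $\IB$ and does not apply to $B(\ell_2)\otimes B(\ell_2)$.

\subsection*{What is new}
One construction replaces all three, together with their inputs from \cite{JP}.

\begin{thm}\label{main}
To each free ultrafilter $\omega$ on $\IN$ one can associate a symmetric injective
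tensor product functor $\alpha_\omega$, admissible on $B(\ell_2)\otimes B(\ell_2)$,
with the following property. If $\omega\ne\omega'$, there is $x\in\IB\otimes\IB$ with
$\alpha_\omega(x)\ge9$ and $\alpha_{\omega'}(x)\le6$.
\end{thm}

\begin{cor}\label{count}
Let $M,N$ be non-nuclear von Neumann algebras, as they must be if $M\otimes N$ has more
than one $\mathrm C^*$-norm. Then $M\otimes N$ has at least $2^\cont$
$\mathrm C^*$-norms, and exactly $2^\cont$ if $M,N\subset B(\ell_2)$. There are exactly
$2^\cont$ admissible norms and exactly $2^\cont$ injective tensor product functors.
\end{cor}

\begin{proof}
A finite direct sum of matrix algebras over abelian algebras is nuclear. In any other
von Neumann algebra, the type decomposition provides mutually orthogonal systems of
$n\times n$ matrix units for $n=1,2,\dots$, and hence a copy of $\IB$ (see \cite{Wa}).
So by injectivity the $\alpha_\omega$ are distinct on $M\otimes N$. There are $2^\cont$
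free ultrafilters on $\IN$, which gives the lower bounds.

For the upper bounds, $B(\ell_2)\otimes B(\ell_2)$ has cardinality $\cont$, so it
carries only $2^\cont$ real functions. An injective functor is determined by its norm
there, because every tensor lies in a tensor product of separable subalgebras.
\end{proof}

The idea is to measure a tensor by applying $k$-positive maps into $M_n$ to its first
leg. Such maps act as complete contractions against matrices of size at most $k$. Because
their range is small, they also fail to detect suitable matrices of size much larger
than $n$. So a pair $(k,n)$ sees only one range of matrix sizes. We take a sequence of
disjoint ranges and let an ultrafilter choose among them.

Sections 2--4 contain the whole proof of Theorem \ref{main}. The background is textbook
material \cite{BO}: Arveson's extension theorem, conditional expectations in finite von
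Neumann algebras, multipliers given by positive definite functions, and residual
finiteness of free groups. The theorems of \cite{OP} giving (i) and (ii) also contain a
clause about subsets of $\OS_d$, which is the tool used there for counting. We do not
need it, but we prove it in Section 5 so that those theorems are recovered in full.

\subsection*{Credit}
Proposition \ref{model} is essentially known, although we prove it from scratch. It
combines the $k$-positive multipliers of De Canni\`ere and Haagerup \cite{Ha,DH},
Wassermann's use of finite quotients \cite{Wa}, and a case of the $k$-positive lifting
theorem of Robertson and Smith \cite{RS}; compare \cite{P3}. The shape of the test
tensor and the map $\theta$ in Section 4 come from \cite{P1}. Ultrafilters index the
norms in (iii) as well. Tensor norms built from asymptotic homomorphisms appear in
\cite{Ma}, and links between $k$-positivity and lifting properties in \cite{AD,Ro}.
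The new ingredients are the norms \eqref{beta} and the separation of sizes in Section 4.

\section{The norms}

Let $A,B$ be unital $\mathrm C^*$-algebras. For $x\in A\otimes B$ put
\[
\|x\|_{k,n}=\sup\bigl\{\|(\varphi\otimes\id)(x)\|_{M_n(B)} :
\varphi\colon A\to M_n\text{ is $k$-positive},\ \varphi(1)\le1\bigr\}.
\]
A positive map on a unital $\mathrm C^*$-algebra attains its norm at the unit. Hence
$\varphi\otimes\id_{M_l}$ is contractive for each such $\varphi$ and each $l\le k$.

Fix sequences of positive integers $k_j,n_j$ such that $j!$ divides $k_j$ and
$n_j\to\infty$. They will be specified in Section 4. For a free ultrafilter $\omega$
define
\begin{equation}\label{beta}
\beta_\omega(x)=\sup_{m\in\IN}\ \lim_{j\to\omega}\ \|x\|_{k_j/m,\ mn_j}.
\end{equation}

\begin{lem}\label{norm}
$\beta_\omega$ is a $\mathrm C^*$-norm on $A\otimes B$.
\end{lem}

\begin{proof}
Clearly $\beta=\beta_\omega$ is a $*$-invariant seminorm with
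$\beta(a\otimes b)\le\|a\|\|b\|$. Taking for $\varphi$ the finite-dimensional
compressions of a faithful representation gives $\beta\ge\|\cdot\|_{\min}$. It
suffices to prove
\begin{equation}\label{key}
\beta(xy)\le\beta(x)\,\beta(y^*y)^{1/2}.
\end{equation}
Indeed, the cases $x=1$ and $x=y^*$ give $\beta(y^*y)=\beta(y)^2$, and then \eqref{key}
is submultiplicativity.

Write $y=\sum_{p=1}^ra_p\otimes b_p$ with $a_1=1$ (allowing $b_1=0$). Let
$\varphi\colon A\to M_n$ be $rk$-positive with $\varphi(1)\le1$, and let $\eps>0$.
Define elements of $M_r(M_n)$ by
\[
D=\bigl([\varphi(a_p^*a_q)]_{p,q}+\eps1\bigr)^{1/2},\qquad
\psi(a)=D^{-1}[\varphi(a_p^*aa_q)]_{p,q}D^{-1}.
\]
Then $\psi\colon A\to M_{rn}$ is $k$-positive and $\psi(1)\le1$. Let $Y$ and $Z$ be the
columns obtained by applying $D\otimes1$ to the columns
$(1\otimes b_1,\dots,1\otimes b_r)$ and $(1\otimes1,0,\dots,0)$. Then $\|Z\|^2\le1+\eps$,
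and
\[
(\varphi\otimes\id)(xy)=Z^*\,(\psi\otimes\id)(x)\,Y,\qquad
Y^*Y=(\varphi\otimes\id)(y^*y)+\eps\sum_p1\otimes b_p^*b_p.
\]
(For $x=a\otimes b$, both sides of the first identity equal
$\sum_q\varphi(aa_q)\otimes bb_q$.) Letting $\eps\to0$ and taking the supremum over
$\varphi$, we get
\[
\|xy\|_{rk,n}\le\|x\|_{k,rn}\,\|y^*y\|_{rk,n}^{1/2}.
\]
With $k=k_j/(mr)$ and $n=mn_j$, this gives \eqref{key}.
\end{proof}

It is immediate from the definition that tensor products of ccp maps are contractive
for $\beta_\omega$. Now let $A\subset B(H)$ and $B\subset B(K)$ be arbitrary
$\mathrm C^*$-algebras. For $x\in A\otimes B$ put
\begin{equation}\label{alpha}
\alpha_\omega(x)=\max\{\beta_\omega(x),\ \beta_\omega(\operatorname{flip}x)\},
\end{equation}
where the two norms are computed in $B(H)\otimes B(K)$ and $B(K)\otimes B(H)$. By
Arveson's theorem, ccp maps extend to ccp maps between the ambient algebras. So tensor
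products of ccp maps are contractive for $\alpha_\omega$. Applied to identity maps, this
shows that $\alpha_\omega$ does not depend on the faithful representations chosen.
Hence $\alpha_\omega$ is a symmetric injective tensor product functor.

It is also admissible. Let $C=B(\ell_2)$, and let $w\in M_{1,r}(C)$ be a row of
isometries with orthogonal ranges. If $\varphi\colon C\to C$ is ucp, the unital
contraction $\varphi\otimes\id$ commutes with the embedding
$X\mapsto(1\otimes w)X(1\otimes w)^*$ of $M_r(C\otimes_{\alpha_\omega}C)$ into
$C\otimes_{\alpha_\omega}C$. So it is completely contractive, hence completely positive.

\section{A $k$-positive matrix model of the free group}

Let $\IF$ be the free group on $g_1,\dots,g_9$, with word length $|g|$ and left regular
representation $g\mapsto\lambda_g$. Put $\lambda_i=\lambda_{g_i}$. Let $P$ be the group
von Neumann algebra, $\tau$ its trace, and $\|\cdot\|_1,\|\cdot\|_2$ the associated
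norms. We recall three classical facts (see \cite{Ha}), with their proofs.

\smallskip
\noindent\textbf{(F1)} \emph{$\|\sum_{i=1}^9c_i\otimes\lambda_i\|\le6$ for all
contractions $c_i\in M_n$.}

Let $e_i$ and $f_i$ be the projections of $\ell_2(\IF)$ onto the words beginning with
$g_i$ and with $g_i^{-1}$. They are mutually orthogonal, and
$\lambda_i=e_i\lambda_i+\lambda_if_i$. Each of the two resulting sums has norm at most
$\sqrt9$.

\smallskip
\noindent\textbf{(F2)} \emph{For $0<t<1$ there is a normal ucp map $T_t$ on $P$ with
$T_t\lambda_g=t^{|g|}\lambda_g$.}

Let $\chi_g$ be the indicator of the set of edges between $1$ and $g$ in the Cayley
tree. The kernel $t^{|g^{-1}h|}=t^{\|\chi_g-\chi_h\|^2}$ is Gaussian, hence positive
definite.

\smallskip
\noindent\textbf{(F3)} \emph{If $z=\sum f(g)\lambda_g$ with $f$ supported on words of
length $l$, then $\|z\|\le(l+1)\|z\|_2$.}

Split the matrix of $z$ into $l+1$ parts, according to the number $p$ of letters of $g$
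that cancel in $\delta_h\mapsto\delta_{gh}$. In part $p$ we have reduced products
$g=uv^{-1}$, $h=vw$, $gh=uw$, with $|u|=l-p$ and $|v|=p$. So this part is a direct sum,
over $w$, of submatrices of $[f(uv^{-1})]_{u,v}$. That matrix has Hilbert--Schmidt norm
$\|z\|_2$.

\smallskip
Below, $\tr$ is the normalized trace on matrices. The \emph{$*$-moments} of a tuple are
the traces of the words in its entries and their adjoints.

\begin{prop}\label{model}
There are unital $k$-positive maps $\varphi_k\colon P\to M_{n(k)}$, with $n(k)\ge k$,
such that the $*$-moments of $(\varphi_k(\lambda_i))_{i\le9}$ converge to those of
$(\lambda_i)_{i\le9}$ as $k\to\infty$.
\end{prop}

\begin{proof}
Fix $k$ and $0<\eps<1$, and put $t=1-\eps$. We apply maps to matrices entrywise. Let
\[
\cK=\{X\in M_k(P): X\ge0,\ \tau(X_{pq})=\delta_{pq}\}.
\]
Every invertible positive element of $M_k(P)$ has the form $sXs$ with $X\in\cK$ and
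$0\le s\in M_k$. So $k$-positivity need only be checked on $\cK$. By Cauchy--Schwarz,
$\|X_{pq}\|_1\le1$ for $X\in\cK$.

\emph{Step 1: truncate.} For $x\in P$ let
$x_l=\sum_{|g|=l}\tau(\lambda_g^*x)\lambda_g$. By (F3),
\[
\|x_l\|_2^2=\tau(x_l^*x)\le(l+1)\|x_l\|_2\|x\|_1,
\qquad\text{so}\qquad \|x_l\|\le(l+1)^2\|x\|_1.
\]
Thus $T_tx=\sum_lt^lx_l$ converges in norm. Choose $r\ge1$ with
$k\sum_{l>r}(l+1)^2t^l\le\eps$, and put $Rx=\sum_{l\le r}t^lx_l$. By (F2),
\[
R(X)\ge T_t(X)-\eps\ge-\eps\qquad(X\in\cK).
\]
The set $R(\cK)$ is bounded and lies in a finite-dimensional subspace of $M_k(\IC\IF)$.
Choose a finite $\eps$-net $\mathcal Z\subset R(\cK)$ for the norm
$\sum c_g\otimes\lambda_g\mapsto\sum\|c_g\|$.

\emph{Step 2: pass to a finite quotient and discard a small subspace.} Since $\IF$ is
residually finite, regular representations of finite quotients give $*$-homomorphisms
$\pi_m\colon\IC\IF\to M_{N_m}$ with $N_m\to\infty$ and $\tr\circ\,\pi_m\to\tau$ pointwise.
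For $Z\in\mathcal Z$, the hermitian matrices $\pi_m(Z)$ are uniformly bounded and their
moments converge to those of $Z$. Their eigenvalue distributions therefore converge
weakly to a measure on $[-\eps,\infty)$. So in an orthonormal eigenbasis of $\pi_m(Z)$,
only $o(N_m)$ vectors have eigenvalue $\le-2\eps$.

Each of these vectors has $k$ components in $\IC^{N_m}$. Let $H_m\subset\IC^{N_m}$ be
the orthogonal complement of all these components, for all $Z\in\mathcal Z$. Then $H_m$
has codimension $o(N_m)$, and $\IC^k\otimes H_m$ is orthogonal to the vectors in
question. Let $\rho_m$ be the compression of $\pi_m$ to $H_m$. We get
$\rho_m(Z)\ge-2\eps$ for $Z\in\mathcal Z$, and hence $\rho_m(R(X))\ge-3\eps$ for
$X\in\cK$. Therefore
\[
x\longmapsto\frac{\rho_m(Rx)+3\eps\,\tau(x)1}{1+3\eps}
\]
is a unital $k$-positive map $P\to B(H_m)$. It sends $\lambda_i$ to
$\frac{1-\eps}{1+3\eps}\rho_m(\lambda_i)$.

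Since $H_m$ has codimension $o(N_m)$, the $*$-moments of $(\rho_m(\lambda_i))_i$
converge to those of $(\lambda_i)_i$ as $m\to\infty$. Choose $\eps$ small and then $m$
large. We obtain $\dim H_m\ge k$ and a map $\varphi_k$ for which all $*$-moments of
order at most $k$ are correct to within $1/k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $n_0=1$, and for $j\ge1$ define
\[
k_j=j!\,n_{j-1},\qquad n_j=n(k_j),\qquad v_i(j)=\varphi_{k_j}(\lambda_i)\in M_{n_j}.
\]
We use these $k_j,n_j$ in \eqref{beta}. The $v_i(j)$ are contractions. Since
$\varphi_{k_l}$ is unital and $k_l$-positive, (F1) gives
\begin{equation}\label{six}
\Bigl\|\sum_ic_i\otimes v_i(l)\Bigr\|\le6
\qquad\text{for all contractions $c_i\in M_n$ with $n\le k_l$.}
\end{equation}
The same holds for the entrywise conjugates $\overline{v_i(l)}$.

Let $\IB$ act on $H=\bigoplus_n\IC^n$. For $S\subset\IN$, let $v_i(S)\in\IB$ have entry
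$v_i(l)$ in the block $M_{n_l}$ for each $l\in S$, and $0$ in all other blocks. Given
disjoint infinite sets $S,T\subset\IN$, put
\[
x=\sum_{i=1}^9v_i(T)\otimes\overline{v_i(S)}\ \in\ \IB\otimes\IB\subset B(H)\otimes B(H).
\]
Since $n_l\le k_{l'}$ whenever $l<l'$, we can apply \eqref{six} block by block. This
gives $\|x\|_{\min}\le6$. We now estimate $\beta_\omega(x)$ in $B(H)\otimes B(H)$.

\medskip
\noindent\textbf{If $S\notin\omega$, then $\beta_\omega(x)\le6$.}
Fix $m$, and let $j\ge m$ with $j\notin S$. Let $\varphi\colon B(H)\to M_{mn_j}$ be
$(k_j/m)$-positive with $\varphi(1)\le1$. Then
\[
\|(\varphi\otimes\id)(x)\|
=\sup_{l\in S}\Bigl\|\sum_i\varphi(v_i(T))\otimes\overline{v_i(l)}\Bigr\|.
\]
If $l<j$, then $n_l\le k_j/m$. So $\varphi\otimes\id_{M_{n_l}}$ is contractive, and the
$l$-th term is at most $\|x\|_{\min}\le6$. If $l>j$, then $mn_j\le k_l$, and the $l$-th
term is at most $6$ by \eqref{six}. The case $l=j$ does not occur. This proves the claim.
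In the same way, $\beta_\omega(\operatorname{flip}x)\le6$ if $T\notin\omega$.

\medskip
\noindent\textbf{If $S\in\omega$, then $\beta_\omega(x)\ge9$.}
Consider the tracial state $b\mapsto\lim_l\tr(b_{n_l})$ on $\IB$, where the limit is
taken along some free ultrafilter containing $T$. Its GNS representation generates a
von Neumann algebra $Q$ with a faithful normal tracial state. The images of the $v_i(T)$
in $Q$ have the same $*$-moments as the $\lambda_i$, so they generate a copy of $P$.
Compose the block diagonal projection $B(H)\to\IB$, the representation $\IB\to Q$ and
the conditional expectation $Q\to P$. The result is a ucp map
\[
\theta\colon B(H)\to P,\qquad\theta(v_i(T))=\lambda_i.
\]
The map $\varphi_{k_j}\circ\theta\colon B(H)\to M_{n_j}$ is unital and $k_j$-positive,
and it sends $v_i(T)$ to $v_i(j)$. So for $j\in S$,
\[
\|x\|_{k_j,n_j}\ge\Bigl\|\sum_iv_i(j)\otimes\overline{v_i(j)}\Bigr\|
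\ge\sum_i\tr\bigl(v_i(j)v_i(j)^*\bigr).
\]
The last step evaluates at the unit vector $n_j^{-1/2}\sum_p\delta_p\otimes\delta_p$.
The right side tends to $9$, which proves the claim.

\medskip
Finally let $\omega\ne\omega'$. Take a set in $\omega$ that is not in $\omega'$, and
split it into two infinite sets. One of them, say $S$, is in $\omega$; call the other
$T$. Neither is in $\omega'$. Hence $\alpha_\omega(x)\ge9$ and
$\alpha_{\omega'}(x)\le6$. \qed

\section{Complement: the clause on operator spaces}

This section is not used above. Give $\OS_d$ the metric $\log d_{\cb}$, where $d_{\cb}$
is the completely bounded Banach--Mazur distance. For $E\in\OS_d$ let
$\jmath_E\in E\otimes E^*$ be the tensor of the identity map. We use the standard
isometry $X\otimes_{\min}E^*=\mathrm{CB}(E,X)$, which gives $\|\jmath_E\|_{\min}=1$. For a
$\mathrm C^*$-norm $\alpha$ on $M\otimes N$, let $\cM_d^\alpha$ be the set of $E\in\OS_d$
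that have completely isometric realizations $E\subset M$, $E^*\subset N$ with
$\alpha(\jmath_E)=1$.

\begin{prop}[Ozawa--Pisier]
Let $\cL\subset\OS_d$ be separable. There is a symmetric injective tensor product functor
$\alpha$, admissible on $B(\ell_2)\otimes B(\ell_2)$, such that for all non-nuclear von
Neumann algebras $M,N$ the set $\cM_d^\alpha$ is separable and contains $\cL$.
\end{prop}

We keep the quotient norm idea of \cite{OP}. The computation in Lemma \ref{norm}
replaces their dilation argument on a non-separable Hilbert space, so one construction
covers both of their statements.

\begin{proof}
Let $C=B(\ell_2)$ and $\cL^*=\{E^*:E\in\cL\}$. Let $\cL_0$ consist of $\IC$ and a
countable dense subset of $\cL\cup\cL^*$. For a family $(E_i)_{i\in I}$ of members of
$\cL_0$, let $U(I)$ be the universal unital $\mathrm C^*$-algebra generated by completely
contractive images of the $E_i$. If $I'\subset I$, then $U(I')$ embeds in $U(I)$: a left
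inverse sends the other $E_i$ to $0$.

Take for $I$ the set of all pairs $(E,\sigma)$ with $E\in\cL_0$ and $\sigma\colon E\to C$
completely contractive. Put $U=U(I)$. The maps $\sigma$ define a $*$-homomorphism
$q\colon U\to C$, which is onto because $\IC\in\cL_0$. Each finite-dimensional subspace
of $U$ lies in some $U(I')$ with $I'$ countable. It therefore embeds in one fixed
separable algebra $U_0$, obtained by repeating each member of $\cL_0$ countably many times.

Let $J=\ker q$. For unital $B$ and $z\in C\otimes B$, let $\gamma(z)$ be the norm of $z$
in $(U\otimes_{\min}B)/(J\otimes_{\min}B)$. If $(e_s)$ is an approximate unit of $J$ and
$\tilde z\in U\otimes B$ lifts $z$, then
$\gamma(z)=\lim_s\|((1-e_s)\otimes1)\tilde z\|_{\min}$. So for any subspace $G\subset B$
and $z\in C\otimes G$,
\begin{equation}\label{lift}
\gamma(z)=\inf\{\|\tilde z\|_{\min}:\tilde z\in U\otimes G,\ (q\otimes\id)(\tilde z)=z\}.
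\end{equation}
In particular $\gamma\ge\|\cdot\|_{\min}$, and complete contractions in the second
variable do not increase $\gamma$. For unital $A,B$ and $x\in A\otimes B$ put
\[
\beta(x)=\sup\{\gamma((\varphi\otimes\id)(x)):\varphi\colon A\to C\text{ ccp}\}.
\]
The proof of Lemma \ref{norm} applies with $C$ in place of $M_n$. The map $\psi$ is now
ccp into $M_r(C)$. With $w$ the row of isometries from Section 2, $w\psi(\cdot)w^*$ is
ccp into $C$, so $(\psi\otimes\id)(x)$ has norm at most $\beta(x)$ in
$M_r(C\otimes_\gamma B)$. Thus \eqref{key} holds and $\beta$ is a $\mathrm C^*$-norm.
Tensor products of ccp maps are contractive for $\beta$. As in Section 2, formula
\eqref{alpha} turns $\beta$ into a symmetric injective functor $\alpha$ that is
admissible on $C\otimes C$.

\emph{$\cM_d^\alpha$ contains $\cL$.} Let $E\in\cL\cup\cL^*$, with $E\subset B(H)$ and
$E^*\subset B(K)$, and let $\varphi\colon B(H)\to C$ be ccp. Given $\eps>0$, choose
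$E_0\in\cL_0$ and an isomorphism $u\colon E_0\to E$ with $\|u\|_{\cb}\le1$ and
$\|u^{-1}\|_{\cb}<1+\eps$. By construction $\varphi u$ has a completely contractive lift
to $U$. So $\varphi|_E$ has a lift of cb norm less than $1+\eps$. By \eqref{lift},
$\beta(\jmath_E)=1$. The flip of $\jmath_E$ is $\jmath_{E^*}$, so $\alpha(\jmath_E)=1$
in every realization. Realizations in $M$ and $N$ exist, since every finite-dimensional
operator space embeds in $\IB$.

\emph{$\cM_d^\alpha$ is separable.} Suppose $\alpha(\jmath_E)=1$, with $E\subset B(H)$
and $E^*\subset B(K)$. Compression to a suitable separable subspace gives a ccp map
$\varphi\colon B(H)\to C$ that is completely isometric on $E$. By \eqref{lift} with
$G=E^*$, for each $\eps>0$ the map $\varphi|_E$ has a lift $u\colon E\to U$ with
$\|u\|_{\cb}<1+\eps$. Since $qu$ is a complete isometry, $d_{\cb}(E,u(E))<1+\eps$. So $E$
lies in the closure of the set of $d$-dimensional subspaces of $U_0$. That set is
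separable, by perturbation of bases.
\end{proof}

\end{document}
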